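\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{combstat}{Unique Decoding (Combinatorial Statement)}
\newtheorem*{mainthm}{Main result}
\newtheorem*{circthm}{Circuit-level decoding}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\DeclareMathOperator{\side}{side}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\supp}{supp}

\title{Algorithmizing the Cleaning Lemma:\\
Decoding Two-Dimensional Quantum Codes up to Half Their Distance}
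\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cleaning lemma of Bravyi and Terhal says that a logical operator of a geometrically local quantum code can be moved off any correctable region, at the price of the region's boundary. It is best known as a tool for proving limitations of such codes.

We turn this lemma into a decoder. For every stabilizer code with local generators on a two-dimensional grid, we give a deterministic polynomial-time algorithm that corrects every error of weight less than $d/2$, where $d$ is the true minimum distance. To our knowledge this was open even for the triangular color code. For that code minimum-weight decoding is NP-hard, and the best polynomial-time guarantee was $(1-\varepsilon)d/2$ for fixed $\varepsilon>0$. We also decode the color code under circuit-level noise up to half its circuit distance, and we compute both kinds of distance exactly in polynomial time.

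Our approach is that of the multiplicity code decoder of Bhandari, Harsha, Kumar and Shankar. We replace Hamming weight by a refined measure in which the contribution of a block is capped at the price of erasing it. Here the blocks are boxes of all sizes. The caps leave the minimum distance unchanged, and they make the search for a correction tractable.
\end{abstract}

\section{Introduction}

A quantum code cannot reveal its logical state on a region whose loss it can correct. The \emph{cleaning lemma} of Bravyi and Terhal~\cite{BT09} is an operational form of this fact: every logical operator has a representative that acts trivially on such a region. If the generators of the code are geometrically local, this representative can be chosen to differ from the original one only on the region and its boundary. In two dimensions, therefore, whatever a logical operator does inside a correctable $\ell\times\ell$ square can be traded for $O(\ell)$ single-qubit operators around it.

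This lemma underlies the standard upper bounds on the distance and dimension of local codes~\cite{BT09,BPT10,Bra11}. We are interested in what it says about decoding them.

\subsection{The coding theoretic context and main theorem}

Consider a stabilizer code whose qubits sit on an $L\times L$ grid, with at most $m$ qubits per site, and each of whose generators acts within a $2\times2$ block of sites. We call such a code \emph{two-dimensional}. Generators of any bounded range and periodic boundary conditions are covered by increasing the constant $m$ (Remark~\ref{rem:fold}). Surface codes and color codes are the main examples. The definition of the minimum distance $d$ gives the following.

\begin{combstat}
Any two Pauli errors of weight less than $d/2$ with the same syndrome differ by a stabilizer.
\end{combstat}

The algorithmic question is whether this unique class of errors can be found efficiently from the syndrome. For the surface code it can, by minimum-weight matching~\cite{DKLP02} or by the union-find decoder~\cite{DN21}.

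For the triangular color code~\cite{BM06} on the hexagonal lattice, the question has proved harder. A single error violates up to three checks, so matching does not apply directly. A line of work has adapted matching to this code~\cite{Del14,SB22,GJ23,LLB25}, and more recently to other translation-invariant codes~\cite{TGH26}. These color code decoders are not known to reach $d/2$; see the discussion in~\cite{WT26}. The obvious route to $d/2$ is to find an error of minimum weight with the given syndrome, but Walters and Turner~\cite{WT26} and Gu, Wang and Kubica~\cite{GWK26a} showed that this is NP-hard.

The closest earlier results are the polynomial-time approximation schemes for minimum-weight decoding of Walters~\cite{Wal26} and of Gu, Wang and Kubica~\cite{GWK26b}. For every fixed $\varepsilon>0$, they allow one to correct $(1-\varepsilon)d/2$ errors in the color code. To reach $\lfloor(d-1)/2\rfloor$ in this way, one would need an approximation ratio of $1+O(1/d)$, which these schemes do not provide in polynomial time. Gibney, Huffstutler and Kaka~\cite{GHK26} give exact minimum-weight decoders for random errors of vanishing rate, which is a different regime.

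We close the gap, and we do so for all two-dimensional codes at once.

\begin{mainthm}
There is a deterministic algorithm with the following guarantee. It is given the generators of a two-dimensional stabilizer code on an $L\times L$ grid with at most $m$ qubits per site, and the syndrome of a Pauli error $E$ of weight less than $d/2$. It runs in time $L^{O(m^2)}$ and outputs a Pauli operator that equals $E$ up to a stabilizer.
\end{mainthm}

The algorithm does not need to know $d$. The code need not be CSS, translation invariant or topologically ordered, and it may have arbitrary boundaries and defects. The result also holds for subsystem codes in which both the gauge group and the stabilizer group have local generators. It is consistent with the hardness results because the output need not have small weight. It only has to lie in the right class.

The same method finds a logical operator of minimum weight in any two-dimensional code in time $L^{O(m^2)}$. For general stabilizer codes, computing the distance is NP-hard~\cite{KK23}.

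\subsection{Circuit-level noise}

When the syndrome measurements are themselves faulty, the decoding problem lives in three-dimensional spacetime. The relevant parameter is then the \emph{circuit distance}, the least number of faults that cause an undetected logical error. The cleaning lemma is too weak here, since a cube of side $\ell$ has a boundary of order $\ell^2$. We give a different argument, valid in every dimension, for models in which violated checks can be joined in pairs by strings. It yields the following; the assumptions on the circuit are stated in Section~\ref{sec:color}.

\begin{circthm}
Suppose that the triangular color code undergoes $T$ rounds of noisy, local, constant-depth syndrome extraction, followed by one noiseless round. There is a deterministic algorithm, with running time polynomial in $T$ and the number of qubits, that corrects every set of faults of size less than half the circuit distance. The circuit distance can also be computed in polynomial time.
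\end{circthm}

\subsection{Further discussion and open problems}

\begin{description}
\item[Faster algorithms.] Our exponents are very large, and the decoder is not practical. Can the color code be decoded up to $\lfloor(d-1)/2\rfloor$ errors in nearly linear time?

\item[Random errors.] Our guarantee concerns worst-case errors of low weight. We do not claim a noise threshold for this decoder, and we do not expect it to have one.

\item[Beyond strings.] We do not know a polynomial-time half-distance decoder for all local codes in three dimensions, or for all two-dimensional codes under circuit-level noise.
\end{description}

\subsection{Organization}

Section~\ref{sec:overview} explains the ideas and where they come from. Section~\ref{sec:prelim} defines the capped weight and states the technical results. Section~\ref{sec:decoder} presents the decoder, which is the same for all our applications. It remains to show that capping preserves the distance. We do this for two-dimensional codes in Section~\ref{sec:2d}, and for circuit-level noise in Section~\ref{sec:higher}.

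\section{Overview of algorithm}\label{sec:overview}

\subsection{An overview of decoding with capped weights}

In Forney's generalized minimum distance decoding~\cite{For66}, each block of a concatenated code gets a weight that records how noisy it appears. The weight is capped at half the distance of the inner code, since a block that reaches the cap may as well be erased. Kim and Kopparty~\cite{KK17} used such weights to turn the inductive proof of the Schwartz--Zippel lemma into a decoder.

Bhandari, Harsha, Kumar and Shankar~\cite{BHKS25} extended this to multiplicity codes, where there is a whole family of inner codes, each with its own cap. They combine the capped weights into one refined distance $\Gamma$ that has two properties:
\begin{enumerate}
\item the $\Gamma$-distance to the correct message is at most the actual amount of error;
\item the $\Gamma$-distances to two different messages add up to at least the full distance of the code.
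\end{enumerate}
They then decode with respect to $\Gamma$. We adopt this design. The algebraic ingredients of~\cite{BHKS25} have no counterpart in our setting, and we need other means to prove the second property and to carry out the search.

\subsection{Capped weights for local quantum codes}

A two-dimensional code has no given block structure, so we treat every box as a potential block. The cleaning lemma suggests the cap. Erasing a box of side $\ell$ should lower the distance by only $O(\ell)$, even though the box holds about $\ell^2$ qubits. We therefore fix a constant $\Lambda$ and let $\Gamma(x)$ be the cheapest way to pay for an error $x$, where an individual error costs $1$ and the entire contents of a box of side $\ell$ cost about $\Lambda\ell$.

The first property, $\Gamma(x)\le|x|$, is immediate. The second amounts to $\Gamma(z)\ge d$ for every logical operator $z$. To prove it, we clean $z$ off the boxes that were paid for, and we charge their boundaries to their caps.

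\subsection{Extracting a correction from the syndrome}

Let $e$ be the actual error. By the two properties, any $x$ with the same syndrome and with $\Gamma(x)\le|e|$ is a valid correction. To find one, we use a dichotomy. Consider a box of side $\ell$.
\begin{itemize}
\item If $e$ has more than about $\Lambda\ell$ errors in the box, then we can afford to erase the box. Filling in an erased box is linear algebra.
\item Otherwise, one of the $\ell-1$ parallel cuts through the box meets only $O(\Lambda)$ errors. We can guess what crosses that cut and solve the two sides separately.
\end{itemize}
This gives a dynamic program of polynomial size. Dense clusters of errors, in which minimizing the weight may be hard, fall under the first case and are never optimized.

Dynamic programming over cuts with few crossings goes back to Arora~\cite{Aro98} and Mitchell~\cite{Mit99}. In approximation schemes of that kind, one pays a small amount to reduce the number of crossings. We pay nothing, because the cap is part of the objective. In this respect the argument is close to the exact algorithm of Gibson et al.~\cite{GKKPV12} for covering points by balls of minimum total radius.

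\subsection{The setting of three or more dimensions}

The dynamic program works in any dimension, provided that the cap is linear in the side length. The difficulty is to justify a linear cap. Take the cheapest family of boxes for a logical pattern. Enlarging one of the boxes cannot help, so only $O(\Lambda)$ faults lie next to it. In $D$ dimensions, $O(\Lambda)$ points in a box of side $\ell$ can be joined in pairs by strings of total length $O(\Lambda^{1-1/D}\ell)$. For large $\Lambda$, this is less than the cap.

\section{Local fault models and main result}\label{sec:prelim}

\subsection{Notation}

\begin{itemize}
\item A \emph{site} is a point of $\Z^D$. Distances are in the $\ell_\infty$ norm.
\item A \emph{box} $B$ is a product of $D$ nonempty finite intervals of integers. We write $\side(B)$ for the number of integers in its longest interval, and $\size(B):=\side(B)+2$.
\item $B^{+j}$ is the box of sites within distance $j$ of $B$.
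\item We identify subsets of a finite set with vectors over $\F_2$, so that $+$ is symmetric difference.
\item If $x$ is a set of objects located at sites, then $x_B$ is the set of those located in $B$, and $x\setminus B$ is the set of the others.
\end{itemize}

\subsection{Local fault models}

The following definition covers both codes and circuits.

\begin{definition}[local fault model]\label{def:model}
A \emph{$(D,\kappa)$-local fault model} consists of a box $\Omega\subseteq\Z^D$, a set $\Phi$ of \emph{faults}, a set $\Psi$ of \emph{checks}, and two linear maps
\[
\partial\colon\F_2^{\Phi}\to\F_2^{\Psi}\quad\text{(the syndrome)},\qquad
\lambda\colon\F_2^{\Phi}\to\F_2^{k}\quad\text{(the observables)}.
\]
Each fault and each check is located at a site of $\Omega$. Each site holds at most $\kappa$ faults and at most $\kappa$ checks. For each fault $\varphi$, all checks in $\partial\varphi$ lie within distance $1$ of $\varphi$.

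A \emph{pattern} is a set $x\subseteq\Phi$, and its \emph{weight} is $|x|$. Patterns $x$ and $y$ are \emph{equivalent} if $\partial x=\partial y$ and $\lambda x=\lambda y$. A pattern $z$ is \emph{logical} if $\partial z=0$ and $\lambda z\neq0$. We assume that a logical pattern exists, and the \emph{distance} $d$ is the least weight of one.
\end{definition}

A fault flips at most $\Delta:=3^D\kappa$ checks. We write $N:=|\Omega|+|\Phi|+|\Psi|+k$ for the size of the model. No locality is required of $\lambda$.

\subsection{A capped notion of weight}

\begin{definition}[capped weight]\label{def:gamma}
Let $\Lambda$ be a positive integer. For a pattern $x$, let
\[
\Gamma(x):=\min_{\calB}\Bigl(\,\Bigl|x\setminus\bigcup_{B\in\calB}B\Bigr|+\Lambda\sum_{B\in\calB}\size(B)\Bigr),
\]
where $\calB$ ranges over finite, possibly empty, families of boxes in $\Z^D$. The model is \emph{$\Lambda$-cleanable} if $\Gamma(z)\ge d$ for every logical pattern $z$.
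\end{definition}

\begin{observation}\label{obs:gamma}
For all patterns $x$ and $y$, we have $\Gamma(x)\le|x|$ and $\Gamma(x+y)\le\Gamma(x)+\Gamma(y)$.
\end{observation}

For the first inequality, take the empty family. For the second, take the union of optimal families for $x$ and $y$.

\begin{lemma}[Triangle-like inequality for $\Gamma$]\label{lem:triangle}
In a $\Lambda$-cleanable model, if $\partial x=\partial y$ and $\lambda x\ne\lambda y$, then $\Gamma(x)+\Gamma(y)\ge d$.
\end{lemma}

\begin{proof}
The pattern $x+y$ is logical, so $d\le\Gamma(x+y)\le\Gamma(x)+\Gamma(y)$.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let a $\Lambda$-cleanable $(D,\kappa)$-local fault model be given, and let $K:=8D\Delta\Lambda$. Each of the following can be done deterministically in time $N^{O(K)}$.
\begin{enumerate}
\item Given $\partial e$ for a pattern $e$ with $|e|<d/2$, output a pattern equivalent to $e$.
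\item Output a logical pattern of weight exactly $d$.
\end{enumerate}
\end{theorem}

The results in the introduction follow by showing that the relevant models are cleanable with constant $\Lambda$. These are Theorems~\ref{thm:2d} and~\ref{thm:color}.

\section{Decoding with respect to the capped weight}\label{sec:decoder}

\subsection{Description of the decoder}

Let $\sigma\subseteq\Psi$ be the given syndrome. The decoder fills in a table indexed by pairs $(R,s)$, where $R\subseteq\Omega$ is a box and $s\subseteq\Psi$ has at most $K$ elements. The set $s$ is a guess for the effect of the errors near the boundary of $R$. The entry at $(R,s)$ is either empty or is a pattern $x$ such that
\begin{equation}\label{eq:target}
x=x_R\qquad\text{and}\qquad\partial x=\sigma_R+s,
\end{equation}
together with a number $\val(R,s)$. A \emph{cut} of $R$ divides it into two boxes along a hyperplane that lies between two consecutive layers of sites.

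\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm 1: Capped Weight Decoder}

\smallskip
\textbf{Input:} a local fault model, the integer $\Lambda$, and a syndrome $\sigma$.

\smallskip
Go through the boxes $R\subseteq\Omega$ in order of increasing volume. For each $s\subseteq\Psi$ with $|s|\le K$, form the following candidates.
\begin{enumerate}
\item \emph{Erase.} If the linear system~\eqref{eq:target} is solvable, take any one solution, with value $\Lambda\size(R)$.
\item \emph{Enumerate.} If $R$ is a single site, take each solution $x$ of~\eqref{eq:target}, with value $|x|$.
\item \emph{Split.} For each cut of $R$ into $R_1$ and $R_2$, and each pair of nonempty entries $(R_1,s_1)$ and $(R_2,s_2)$ with $s_1+s_2=s$, take the sum of their patterns, with value $\val(R_1,s_1)+\val(R_2,s_2)$.
\end{enumerate}
Store at $(R,s)$ a candidate of least value, if there is any candidate.

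\smallskip
\textbf{Output:} the pattern stored at $(\Omega,\emptyset)$.
\end{minipage}}
\end{center}

\subsection{Correctness and running time of Algorithm 1}

We first check that the stored values are upper bounds on the capped weight.

\begin{claim}\label{clm:sound}
If $x$ is stored at $(R,s)$, then $x$ satisfies~\eqref{eq:target} and $\Gamma(x)\le\val(R,s)$.
\end{claim}

\begin{proof}
We use induction on the volume of $R$. For an erased box, use the family $\{R\}$ in Definition~\ref{def:gamma}. For an enumerated site, use the empty family. For a split with patterns $x_1$ and $x_2$, we have
\[
\partial(x_1+x_2)=\sigma_{R_1}+s_1+\sigma_{R_2}+s_2=\sigma_R+s,
\]
and the bound on $\Gamma$ follows from Observation~\ref{obs:gamma}.
\end{proof}

Next we show that some sequence of choices costs no more than the actual error. Fix any pattern $e$ with $\partial e=\sigma$. A \emph{link} is a pair $(\varphi,\psi)$ with $\varphi\in e$ and $\psi\in\partial\varphi$. Its \emph{ends} are the locations of $\varphi$ and $\psi$, which are at distance at most $1$. Call a box $R$ \emph{heavy} if $|e_R|>\Lambda\size(R)$, and \emph{light} otherwise.

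\begin{claim}\label{clm:cut}
A light box $R$ with more than one site has a cut that separates at most $4\Delta\Lambda$ of the links with both ends in $R$.
\end{claim}

\begin{proof}
Let $\ell=\side(R)\ge2$. At most $\Delta\Lambda(\ell+2)$ links have both ends in $R$. There are $\ell-1$ cuts perpendicular to a longest axis of $R$, and each link is separated by at most one of them. One of these cuts therefore separates at most $\Delta\Lambda(\ell+2)/(\ell-1)\le4\Delta\Lambda$ links.
\end{proof}

Define a binary tree of boxes with root $\Omega$. A box that is heavy or is a single site is a leaf. Every other box is divided into two children by a cut from Claim~\ref{clm:cut}. For a node $R$, let
\[
s(R):=\partial(e_R)+\sigma_R .
\]
Then $e_R$ solves~\eqref{eq:target} for $s=s(R)$. Also $s(\Omega)=\emptyset$, and $s(R)=s(R_1)+s(R_2)$ when $R$ has children $R_1$ and $R_2$.

\begin{claim}\label{clm:flux}
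Every node $R$ of the tree has $|s(R)|\le K$.
\end{claim}

\begin{proof}
Let $\psi\in s(R)$. If $\psi$ lies outside $R$, then $\psi\in\partial(e_R)$. If $\psi$ lies in $R$, then $\psi\in\partial(e_R)+\partial e=\partial(e\setminus R)$. In both cases $\psi$ belongs to a link with exactly one end in $R$, so it suffices to count such links.

Take one such link, and let $A$ be the lowest ancestor of $R$ that contains both of its ends. The cut of $A$ separates the two ends. Since they are at distance at most $1$, the end in $R$ lies in a layer next to the cutting hyperplane. Since $R$ lies on one side of this hyperplane, the hyperplane is one of the $2D$ that bound $R$.

Once a box has been cut along a hyperplane, none of its descendants is cut along the same hyperplane. Hence at most $2D$ ancestors $A$ arise in this way. By Claim~\ref{clm:cut}, each accounts for at most $4\Delta\Lambda$ links. The total is at most $8D\Delta\Lambda=K$.
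\end{proof}

\begin{lemma}[Relationship between $\Gamma$ and the actual weight]\label{lem:complete}
If $\partial e=\sigma$, then Algorithm~1 outputs a pattern $x$ with $\partial x=\sigma$ and $\Gamma(x)\le|e|$. It runs in time $N^{O(K)}$.
\end{lemma}

\begin{proof}
By Claim~\ref{clm:flux}, $(R,s(R))$ is an index of the table for every node $R$. We show, from the leaves upwards, that this entry is nonempty and that
\begin{equation}\label{eq:val}
\val(R,s(R))\le|e_R|.
\end{equation}
If $R$ is heavy, then~\eqref{eq:target} has the solution $e_R$, so erasing gives a candidate of value $\Lambda\size(R)<|e_R|$. If $R$ is a single site, then $e_R$ itself is a candidate. Otherwise $R$ has children $R_1$ and $R_2$. Splitting with $s(R_1)$ and $s(R_2)$ gives a candidate of value at most $|e_{R_1}|+|e_{R_2}|=|e_R|$.

At the root, \eqref{eq:val} and Claim~\ref{clm:sound} give $\partial x=\sigma$ and $\Gamma(x)\le|e|$.

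There are at most $N^2$ boxes and at most $N^K$ sets $s$. Each entry requires one Gaussian elimination, at most $2^\kappa$ enumerated patterns, and at most $DN\cdot N^K$ splits. The total time is $N^{O(K)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Let $x$ be the output on the syndrome $\partial e$. By Lemma~\ref{lem:complete} and Observation~\ref{obs:gamma},
\[
\Gamma(x)+\Gamma(e)\le2|e|<d .
\]
Since $\partial x=\partial e$, Lemma~\ref{lem:triangle} gives $\lambda x=\lambda e$.
\end{proof}

\subsection{Computing the distance}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
For each coordinate $\lambda_j$ of $\lambda$, run Algorithm~1 on $\sigma=\emptyset$ with two changes. First, omit the erasure step, so that the value of a stored pattern is its weight. Second, index the table by triples $(R,s,\beta)$ with $\beta\in\F_2$, and require $\lambda_jx=\beta$ in addition to~\eqref{eq:target}. In a split, the two bits must add up to $\beta$. Any pattern stored at $(\Omega,\emptyset,1)$ is logical. Output the lightest such pattern over all $j$.

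Let $z$ be a logical pattern of weight $d$, and choose $j$ with $\lambda_jz=1$. No box $R$ is heavy for $z$, since otherwise
\[
\Gamma(z)\le|z|-|z_R|+\Lambda\size(R)<d,
\]
contrary to cleanability. So all leaves of the tree for $e=z$ are single sites. The induction in Lemma~\ref{lem:complete} then never uses erasure, and it gives $\val(R,s(R),\lambda_jz_R)\le|z_R|$ at every node. At the root, this value is at most $d$.
\end{proof}

\section{Two-dimensional codes}\label{sec:2d}

\subsection{Stabilizer and subsystem codes}

Let $\calP$ be the group of Pauli operators modulo phases. We view it as a vector space over $\F_2$, with the symplectic form that records commutation. A \emph{subsystem code} is given by a subspace $\calG\subseteq\calP$, its gauge group. Its stabilizer group is $\calS=\calG\cap\calG^\perp$. Stabilizer codes are the case $\calG=\calS$.

The elements of $\calS^\perp\setminus\calG$ are the \emph{logical operators}, and $d$ is their least weight. The elements of $\calG^\perp\setminus\calS$ are the \emph{bare} logical operators. Every bare logical operator is a logical operator.

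The code is \emph{two-dimensional} if its qubits lie on an $L\times L$ grid with $L\ge2$, at most $m$ to a site, and both $\calG$ and $\calS$ are generated by operators that are each supported in a $2\times2$ block of sites.

\begin{remark}\label{rem:fold}
If the generators have diameter at most $r$, merge $r\times r$ blocks of sites into single sites. This multiplies $m$ by $r^2$. If the grid is periodic, fold it by identifying $i$ with $L-1-i$ in each coordinate. This multiplies $m$ by $4$.
\end{remark}

Such a code gives a $(2,8m)$-local fault model. The faults are the operators $X$, $Y$ and $Z$ on each qubit. For each $2\times2$ block, the checks are a maximal independent subset of the stabilizer generators assigned to that block. There are at most $8m$ of them, and we locate them at the block's lower left site. The map $\partial$ records commutation with the checks, and $\lambda$ records commutation with a basis of $\calG^\perp$.

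Two patterns are then equivalent exactly when the corresponding Pauli operators differ by an element of $\calG$. The operator of a pattern $x$ has weight at most $|x|$, and every operator of weight $w$ comes from a pattern of weight $w$. So the model has the same distance as the code.

\begin{theorem}\label{thm:2d}
The fault model of a two-dimensional code is $8m$-cleanable.
\end{theorem}

Here $K=O(m^2)$ and $N=O(mL^2)$. Thus Theorems~\ref{thm:main} and~\ref{thm:2d} together prove the main result of the introduction, and the statement about computing $d$.

\subsection{Cleaning a family of boxes}

Call a box \emph{free} if it supports no bare logical operator. The next two lemmas are versions of arguments from~\cite{BT09,BPT10,Bra11}. We include proofs because we need these particular forms. Note that the ring $B^{+1}\setminus B$ has at most $4\side(B)+4$ sites, and hence at most $4m\size(B)$ qubits.

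\begin{lemma}[Cleaning]\label{lem:clean}
Let $B_1,\dots,B_p$ be free boxes, and let $E\in\calS^\perp$. There is an operator $E'\in E+\calG$ of weight at most
\[
\Bigl|\supp(E)\setminus\bigcup_iB_i\Bigr|+4m\sum_i\size(B_i).
\]
\end{lemma}

\begin{proof}
Consider first one free box $B$. Let $\calP_B$ be the space of operators supported on $B$, and let $\calG|_B\subseteq\calP_B$ be the space of restrictions to $B$ of elements of $\calG$. The symplectic complement of $\calG|_B$ in $\calP_B$ is $\calG^\perp\cap\calP_B$. Since $B$ is free, this complement is contained in $\calS$. The operator $E$ commutes with $\calS$, so its restriction $E|_B$ is orthogonal to the complement. Hence $E|_B\in\calG|_B$.

Choose $G\in\calG$ with $G|_B=E|_B$. Write $G$ as a sum of local generators, and discard those that do not touch $B$. This does not change $G|_B$, and now $G$ is supported in $B^{+1}$. The operator $E+G\in\calS^\perp$ is trivial on $B$ and agrees with $E$ outside $B^{+1}$.

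Apply this step to $B_1,\dots,B_p$ in turn. Step $i$ removes $B_i$ from the support and adds only qubits in the ring $B_i^{+1}\setminus B_i$. The final support is therefore contained in the union of $\supp(E)\setminus\bigcup_iB_i$ and the $p$ rings.
\end{proof}

\begin{lemma}[Small boxes are free]\label{lem:free}
If $8m\size(B)<d$, then $B$ is free.
\end{lemma}

\begin{proof}
We use induction on the volume of $B$. A single site holds at most $m<d$ qubits, so it is free. Otherwise, cut $B$ into boxes $B_1$ and $B_2$. Their sizes are at most $\size(B)$, so both are free by induction. Suppose that $B$ supports a bare logical operator. Lemma~\ref{lem:clean} turns it into a logical operator of weight at most
\[
4m\bigl(\size(B_1)+\size(B_2)\bigr)\le8m\size(B)<d,
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2d}]
Let $\Lambda=8m$. Suppose that a logical pattern $z$ has $\Gamma(z)<d$, and let $\calB$ be a family that attains $\Gamma(z)$. Every $B\in\calB$ satisfies $8m\size(B)<d$, so it is free by Lemma~\ref{lem:free}. Apply Lemma~\ref{lem:clean} to the Pauli operator of $z$. We obtain a logical operator of weight at most
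\[
\Bigl|z\setminus\bigcup_{B\in\calB}B\Bigr|+4m\sum_{B\in\calB}\size(B)\le\Gamma(z)<d,
\]
which is impossible.
\end{proof}

\section{Higher dimensions and circuit-level noise}\label{sec:higher}

In this section, $D$ is any fixed dimension.

\subsection{A criterion for cleanability}

It is enough to be able to rewrite patterns whose syndromes have bounded size. The merging and enlarging of boxes in the proof below is similar in spirit to the ball constructions of Sandier~\cite{San98} and Jerrard~\cite{Jer99}.

\begin{lemma}\label{lem:criterion}
Suppose that for every box $B$, every pattern $x$ located in $B$ with $|\partial x|\le4\Delta\Lambda$ is equivalent to a pattern of weight at most $\Lambda\size(B)$. Then the model is $\Lambda$-cleanable.
\end{lemma}

\begin{proof}
Let $z$ be a logical pattern. Among the families that attain $\Gamma(z)$, let $\calB$ be one with the fewest boxes.

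Distinct boxes $B,B'\in\calB$ are at distance at least $4$. Otherwise, in each coordinate at most two layers lie between them. The smallest box containing both then has side at most $\side(B)+\side(B')+2$, and so has size at most $\size(B)+\size(B')$. Replacing $B$ and $B'$ by this box would reduce the number of boxes without increasing the cost.

Fix $B\in\calB$. The box $B^{+2}$ meets no other box of $\calB$, and $\size(B^{+2})=\size(B)+4$. Replacing $B$ by $B^{+2}$ cannot lower the cost. Hence $z$ has at most $4\Lambda$ faults in $B^{+2}\setminus B$.

Since $\partial z=0$, we have $\partial(z_B)=\partial(z\setminus B)$. Each check in this set lies in $B^{+1}$ and is flipped by a fault of $z$ outside $B$. That fault must lie in $B^{+2}\setminus B$. Therefore $|\partial(z_B)|\le4\Delta\Lambda$, and by hypothesis $z_B$ is equivalent to a pattern $y(B)$ of weight at most $\Lambda\size(B)$.

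The boxes of $\calB$ are disjoint, so the pattern
\[
\Bigl(z\setminus\bigcup_{B\in\calB}B\Bigr)+\sum_{B\in\calB}y(B)
\]
is equivalent to $z$. It is logical and has weight at most $\Gamma(z)$. Hence $\Gamma(z)\ge d$.
\end{proof}

\subsection{Models whose checks can be joined by strings}

\begin{definition}[pairable model]\label{def:pairable}
A model is \emph{$(h,a)$-pairable}, for positive integers $h$ and $a$, if its checks can be colored with $h$ colors so that the following holds. For any two distinct checks $\psi,\psi'$ of the same color, at distance $\rho$, there is a pattern $x$ with
\[
\partial x=\{\psi,\psi'\},\qquad\lambda x=0,\qquad|x|\le a(\rho+1).
\]
\end{definition}

The definition does not limit how many checks, or which colors, a single fault may flip. We need the following form of a classical estimate for short tours~\cite{Few55}.

\begin{claim}\label{clm:pairing}
Let $J\ge1$. An even number of points, at most $J$, in a cube of side length $S$ can be split into pairs whose distances add up to at most $2^DS\,J^{1-1/D}$.
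\end{claim}

\begin{proof}
Let $g=\lceil J^{1/D}\rceil$, so that $J^{1/D}\le g\le2J^{1/D}$. Divide the cube into $g^D$ cells of side length $S/g$, and number the cells so that consecutive ones share a face. List the points in the order of their cells. Pair the first with the second, the third with the fourth, and so on. Two points in cells $i\le i'$ are at distance at most $(i'-i+1)S/g$. The sum over all pairs is at most
\[
\Bigl(g^D+\frac J2\Bigr)\frac Sg\le\Bigl(2^{D-1}+\frac12\Bigr)S\,J^{1-1/D}\le2^DS\,J^{1-1/D}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:pairable}
An $(h,a)$-pairable $(D,\kappa)$-local fault model with $k$ observables is $\Lambda$-cleanable for
\[
\Lambda=\max\Bigl\{h+k,\ \bigl(10a\Delta(2^Dh+\kappa)\bigr)^D\Bigr\}.
\]
\end{theorem}

\begin{proof}
We verify the hypothesis of Lemma~\ref{lem:criterion}. Let $x$ be located in a box $B$, with $|\partial x|\le4\Delta\Lambda$. Write $S=\size(B)\ge3$ and $J=5\Delta\Lambda$.

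The \emph{signature} of a pattern consists of its $k$ observables and, for each color, the parity of the number of checks of that color in its syndrome. This is a linear map to $\F_2^{h+k}$. By choosing a basis among the signatures of the faults in $x$, we find a subset $y\subseteq x$ with $|y|\le h+k$ and with the same signature as $x$.

Let $u=\partial(x+y)$. Then $\lambda(x+y)=0$, and $u$ contains an even number of checks of each color. Moreover,
\[
|u|\le4\Delta\Lambda+\Delta(h+k)\le J .
\]
All checks of $u$ lie in $B^{+1}$, which has side $S$. So we also have $|u|\le\kappa S^D$. Combining the two bounds gives
\[
|u|=|u|^{1/D}\,|u|^{1-1/D}\le\kappa S\,J^{1-1/D}.
\]

Pair up the checks of each color in $u$ by Claim~\ref{clm:pairing}. Let $w$ be the sum, over all pairs, of the patterns from Definition~\ref{def:pairable}. Then $\partial w=u$ and $\lambda w=0$, so $y+w$ is equivalent to $x$. Furthermore,
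\[
|w|\le a\bigl(2^DhS\,J^{1-1/D}+|u|\bigr)
\le a(2^Dh+\kappa)\cdot5\Delta\,\Lambda^{1-1/D}S
\le\frac{\Lambda S}{2},
\]
where the last step uses the choice of $\Lambda$. Since $|y|\le\Lambda\le\Lambda S/3$, we get $|y+w|\le\Lambda S$.
\end{proof}

\subsection{The color code under circuit-level noise}\label{sec:color}

We use the following standard coordinates for the triangular color code~\cite{BM06} of odd distance $d_0\ge3$. Consider the points $p\in\Z_{\ge0}^3$ with $p_1+p_2+p_3=3(d_0-1)/2$. A point is a \emph{face} if $p_1-p_2\equiv1\pmod3$, and it is a \emph{qubit} otherwise. Let
\[
u_1=(1,-1,0),\qquad u_2=(0,1,-1),\qquad u_3=(-1,0,1).
\]
A face $f$ contains those of the points $f\pm u_i$ that lie in the triangle, and its \emph{color} is $f_1\bmod3$. Each face carries one $X$-type and one $Z$-type generator. The code has one logical qubit, whose logical operators are $X$ on all qubits and $Z$ on all qubits.

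\begin{claim}\label{clm:string}
Let $f\ne f'$ be faces of the same color. There is a set of qubits, of even size at most $\|f-f'\|_1/3$, that meets $f$ and $f'$ in an odd number of qubits and every other face in an even number.
\end{claim}

\begin{proof}
Suppose first that $f'=f+3u_1$. Adding any $u_i$ increases $p_1-p_2$ by $2$ modulo $3$. So $f+u_1$ and $f+2u_1$ are qubits, and they lie in the triangle by convexity. The faces containing them are, respectively, those of
\[
f,\quad f+u_1-u_2,\quad f+u_1-u_3
\qquad\text{and}\qquad
f',\quad f+2u_1+u_3,\quad f+2u_1+u_2
\]
that lie in the triangle. Since $u_1+u_2+u_3=0$, the last two points in the two lists coincide. So these two qubits have the required property. The same argument applies to $u_2$ and $u_3$, and to $-u_i$ after exchanging $f$ and $f'$.

In general, faces of the same color agree modulo $3$ in all three coordinates. Starting from $f$, repeatedly move $3$ units from a coordinate that is larger than in $f'$ to one that is smaller. This reaches $f'$ in $\|f-f'\|_1/6$ steps of the form $\pm3u_i$, all within the triangle. Add up the pairs of qubits for these steps.
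\end{proof}

We now describe the experiment. All generators are measured in each of the rounds $1,\dots,T+1$, and the last round is noiseless. For each generator and each round $\tau$, there is a check equal to the sum of that generator's outcomes in rounds $\tau$ and $\tau-1$. The outcomes in round $0$ are known and equal to $0$. The circuit may also produce \emph{flag} bits that are $0$ in the absence of faults, and each flag bit is a further check. The two observables record whether the accumulated data error commutes with the two logical operators above.

A \emph{basic error} is one of the following.
\begin{itemize}
\item An $X$ or $Z$ error on a data qubit just before round $\tau$. It flips the round-$\tau$ checks of the generators with which it anticommutes, and it flips one observable.
\item A flipped outcome of a generator in a round $\tau\le T$. It flips that generator's checks in rounds $\tau$ and $\tau+1$.
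\item A flipped flag bit. It flips only its own check.
\end{itemize}
Faults and checks are located at spacetime points $(p_1,p_2,\tau)$, with a bounded number at each point. We make two assumptions.
\begin{enumerate}
\item[(C1)] Each fault has the same effect on the checks and observables as some set of basic errors within bounded distance of it.
\item[(C2)] Each basic error is the effect of a single fault.
\end{enumerate}
Both hold for Pauli faults in the usual circuits, which measure each generator with fresh nearby ancillas in constant depth. In such a circuit, a fault spreads only a bounded distance before its round ends, which gives (C1). Faults on idle data qubits and on measurements give (C2). The \emph{circuit distance} is the distance of this model, and it may be smaller than $d_0$.

\begin{theorem}\label{thm:color}
Under (C1) and (C2), the experiment gives a $(3,\kappa)$-local fault model that is $\Lambda$-cleanable. The constants $\kappa$ and $\Lambda$ do not depend on $d_0$ or $T$.
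\end{theorem}

\begin{proof}
By (C1), every fault flips only checks within some constant distance $c$ of it, where $c$ is a positive integer. Merging $c\times c\times c$ cubes of points into single sites gives a $(3,\kappa)$-local model with constant $\kappa$ and with $k=2$.

Color the check of a generator by the color of its face and by its type, $X$ or $Z$. Give all flag checks a seventh color. We show that the model is $(7,3c)$-pairable. Two flag checks are paired by two basic errors.

Now take two checks of the same color, belonging to faces $f,f'$ and rounds $\tau\le\tau'$, whose sites are at distance $\rho$. Then
\[
\tau'-\tau\le c(\rho+1)\qquad\text{and}\qquad\|f-f'\|_1\le4c(\rho+1).
\]
Just before round $\tau$, apply the Pauli error of the opposite type to the qubits from Claim~\ref{clm:string}, or to no qubits if $f=f'$. The number of these qubits is even, so no observable is flipped. Also flip the outcomes of the generator at $f'$ in rounds $\tau,\dots,\tau'-1$. Together these basic errors flip exactly the two given checks, and there are at most $3c(\rho+1)$ of them. By (C2), each is the effect of one fault.

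Theorem~\ref{thm:pairable} now applies.
\end{proof}

If two patterns of this model are equivalent, then their accumulated data errors have the same final syndrome and the same commutation with the logical operators. These data errors therefore differ by a stabilizer. Thus Theorems~\ref{thm:main} and~\ref{thm:color} prove the circuit-level statement of the introduction.

\end{document}
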